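# Partially classical limit of the Yukawa₂ model with back reaction of the Dirac sea

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the renormalized Yukawa model in two dimensional space-time, where $N$ Dirac fields interact with a massive scalar field with coupling constant $\lambda$. The scalar field starts in a coherent state of amplitude $\lambda^{-1}$, and $\lambda$ tends to zero with $N\lambda^2$ bounded. We prove that the limit is governed by the semiclassical back reaction equations: the Dirac fields remain quantum and move in a classical field, whose source is the renormalized density of the Dirac sea. We solve those equations globally in time, and we approximate the quantum state in norm, Gaussian fluctuations included, with an error $O(\lambda^{1/2}|\log\lambda|^{9/4})$ uniform in $N$. There is no ultraviolet cutoff, and no smallness condition on the data, on $N\lambda^2$ or on the time. For local observables the space cutoff is removed as well.

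AMS Classification: Primary 81T08. Secondary 81Q20, 35Q40.

Key words: Yukawa model, classical limit, Dirac sea, back reaction, renormalization.

## 1. Introduction

Many predictions of quantum field theory, such as pair creation by strong fields, are obtained by treating one field as classical and the others as quantum. That description should emerge from the fully quantized theory in a suitable limit. The method for proving such statements goes back to Hepp [20] and to Ginibre and Velo [14]. For self-interacting Bose fields in two dimensions it yields the nonlinear Klein–Gordon equation [20], [11], with corrections of any order [3].

Ginibre, Nironi and Velo [13] applied the method to the renormalized Nelson model [24] and obtained quantum particles in a free classical field. When the number $N$ of particles grows like the inverse square of the coupling constant, the particles act back on the field. That regime was treated by Ammari and Falconi [2], and by Falconi, Lampart, Leopold and Mitrouskas [12], who proved a norm approximation with error $N^{-1/4}(\log N)^{1/2}$. See also [21] for fermions with an ultraviolet cutoff and [10] for general states of the field. In the Nelson model, however, there is no pair creation and no vacuum polarization. The only divergence is an additive constant, and renormalization leaves no trace in the limiting equations.

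Here we treat the relativistic theory of which the Nelson model is a simplification, in one space dimension. Let $m,\mu>0$, $p=-i\partial_x$, $\beta=\sigma_1$ and
$$D=\sigma_3p+m\beta,\qquad \varepsilon=|D|=(p^2+m^2)^{1/2},\qquad \omega=(p^2+\mu^2)^{1/2},$$
and let $P_\pm=(1\pm D/\varepsilon)/2$. The formal Hamiltonian for $N$ flavours of Dirac fields is
$$H=\frac12\int :\pi^2+\varphi\,\omega^2\varphi:+\sum_{j=1}^N\int :\psi_j^*(D+\lambda g\beta\varphi)\psi_j:+\,\kappa\delta\int g^2\varphi^2-E ,\qquad \kappa=N\lambda^2 . \tag{1.1}$$
The real function $g\in C_c^\infty(\mathbb R)$ is a space cutoff, and $\delta$ and $E$ are infinite counterterms. The Heisenberg equations read
$$(\partial_t^2+\omega^2)\lambda\varphi=-\kappa g\Big(\frac1N\sum_j:\psi_j^*\beta\psi_j:+\,2\delta g\lambda\varphi\Big),\qquad i\partial_t\psi_j=(D+g\beta\lambda\varphi)\psi_j . \tag{1.2}$$

The expected limit can be read from (1.2). In a coherent state of amplitude $\lambda^{-1}$, the field $\lambda\varphi$ is close to a function $u$. Each Dirac field then moves in the external field $u$, so that a Dirac sea, described by the projection $P$ on its occupied states, remains a Dirac sea. The average over flavours should be close to its expectation. This leads to
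$$\ddot u+\omega^2u=-\kappa g\,\rho_{\rm ren},\qquad i\dot P=[D+\beta gu,P], \tag{1.3}$$
where formally $\rho_{\rm ren}(x)=\operatorname{tr}\beta(P-P_-)(x,x)+2\delta gu(x)$. Both terms in $\rho_{\rm ren}$ are infinite.

For $\kappa=0$, (1.3) is the external field approximation. For $\kappa>0$ it is a semiclassical back reaction system. Such systems are derived formally from the large $N$ expansion in gravity [19], in electrodynamics [9] and in Yukawa theories [1], [7], and their renormalization is discussed in [4]. Global solutions of a related equation for the Dirac sea were obtained in [18] with an ultraviolet cutoff. To our knowledge, no such system has been derived rigorously from a relativistic quantum field theory without cutoffs.

We give such a derivation. If $\Psi(0)$ is the product of a coherent state and of $N$ equal Dirac seas, we prove that, up to a phase,
$$\big\|e^{-itH}\Psi(0)-\mathcal C(t)\,\mathcal I_{P(t)}\,\Xi(t)\big\|\le C\lambda^{1/2}|\log\lambda|^{9/4}. \tag{1.4}$$
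Here $(u,P)$ solves (1.3), and the Weyl operator $\mathcal C(t)$ translates $\varphi$ by $u(t)/\lambda$. The vector $\Xi(t)$ is a Gaussian state of bosons and of particle-hole pairs, which depends on $N$ and $\lambda$ only through $\kappa$. The map $\mathcal I_{P(t)}$ places those pairs on $N$ copies of the sea $P(t)$.

For one flavour, the renormalized dynamics and its locality are due to Glimm and Jaffe [15], [16], [17]. We need a rate of convergence in the ultraviolet cutoff $\Lambda$ that is uniform in $N$, so we give an independent construction. The rate is a negative power of $\Lambda$. We then show that at fixed cutoff the limit $\lambda\to0$ costs only powers of $\log\Lambda$, and we take for $\Lambda$ a large power of $\lambda^{-1}$. The difficulty in the second step is that a single factor $\log\Lambda$ in a Gronwall inequality would produce a power of $\Lambda$. We avoid it by constructing a modified energy whose growth rate does not depend on $\Lambda$.

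Several tools are borrowed. Playing logarithms against powers is Nelson's idea [25]. We use an infinitesimal form of the dressing transformations of [24] and [15], an inequality for density matrices from [5], and the excitation representation of [22]. As in [13] and [12], the dynamics are compared through an energy bound followed by a form estimate.

Section 2 constructs the quantum theory and Section 3 solves (1.3). Section 4 contains the limit $\lambda\to0$, and the main result is Proposition 4.3. The space cutoff is removed in Section 5.

We use the following notation. The symbol $\|\cdot\|_2$ stands both for the $L^2$ norm and for the Hilbert–Schmidt norm, $(\cdot,\cdot)$ is the scalar product of $L^2$, and $\langle x\rangle=(1+x^2)^{1/2}$. An operator $Y$ on $L^2(\mathbb R,\mathbb C^2)$ has blocks $Y_{+-}=P_+YP_-$, etc., and a momentum space kernel $Y(p,q)$, whose matrix Hilbert–Schmidt norm is $|Y(p,q)|$. We put
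$$\xi=p-q,\qquad r=\varepsilon(p)+\varepsilon(q),\qquad \Delta=r+\omega(\xi),$$
so that $\langle\xi\rangle\le Cr$. The space $\mathfrak S^s$ has norm $|Y|_s=\|r^sY(p,q)\|_{L^2}$. We fix arbitrary $\kappa_0,t_0>0$ and assume $\kappa\le\kappa_0$ and $|t|\le t_0$. Constants $C$ may depend on the fixed parameters and on the initial data. Except in Section 5, they do not depend on $N$, $\lambda$, $t$ or $\Lambda$.

## 2. The quantum theory

The Hilbert space is $\mathcal H=\mathcal F_B\otimes\mathcal F^{\otimes N}$. Here $\mathcal F_B$ is the Fock space of the scalar field, with vacuum $\Omega_B$, and $\mathcal F$ is that of one Dirac field. A Klein transformation makes different flavours anticommute without changing the Hamiltonians below. We write
$$\varphi=\int dk\,\big(a^*(k)f_k+a(k)\bar f_k\big),\qquad f_k(x)=(4\pi\omega(k))^{-1/2}e^{-ikx},\qquad H_B=d\Gamma(\omega).$$

In the Schrödinger representation, vectors are functions of $\varphi$ and $\langle\Psi,H_B\Psi\rangle=\frac12\|\nabla\Psi\|^2$, where $\nabla$ is the $L^2$ gradient. We shall use the following standard facts, where $G(\varphi)$ is real, bounded and Lipschitz, $A$ is a real operator, and the $Z_k$ act on the fermions:
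$$\langle G\Psi,H_BG\Psi\rangle=\operatorname{Re}\langle G^2\Psi,H_B\Psi\rangle+\tfrac12\||\nabla G|\Psi\|^2, \tag{2.1}$$
$$\|A\varphi\|_2^2\le C\|A\|^2H_B+C\|A\omega^{-1/2}\|_2^2,\qquad \pm:(\varphi,A\varphi):\ \le C\|\omega^{-1/2}A\omega^{-1/2}\|_2(1+H_B), \tag{2.2}$$
$$\Big|\Big\langle\Psi,\int dk\,a^*(k)Z_k\Psi\Big\rangle\Big|\le\|H_B^{1/2}\Psi\|\Big(\int\frac{dk}{\omega(k)}\|Z_k\Psi\|^2\Big)^{1/2}. \tag{2.3}$$

We next recall some facts on the Dirac field (see [8]). A *sea* is an orthogonal projection $P$ with $P-P_-\in\mathfrak S^0$, and $P^\perp=1-P$. Each sea has a unit vector $\Omega_P\in\mathcal F$, unique up to a phase, in which exactly the states of $\operatorname{Ran}P$ are occupied. We denote by $b_P(Y)$ the operator $\psi^*Y\psi$, normal ordered with respect to $\Omega_P$. Then $\|b_P(Y)\|\le2\operatorname{tr}|Y|$ and
$$[b_P(Y),b_P(Z)]=b_P([Y,Z])+\operatorname{tr}(PYP^\perp Z-PZP^\perp Y). \tag{2.4}$$
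We also put
$$A^d=PAP+P^\perp AP^\perp,\qquad n_P(A)=b_P(P^\perp AP^\perp-PAP).$$
If $A\ge0$, then $n_P(A)\ge0$ and $A^d\ge A/2$. The operator $n_P(1)$ counts particles and holes. The sums of $b_P$ and $n_P$ over the flavours are $B_P$ and $\mathcal N_P$. Finally $B=B_{P_-}$, $H_F=\mathcal N_{P_-}(\varepsilon)$ and $H_0=H_B+H_F$.

**Lemma 2.1.** *Let $P$ be a sea and $Y\in\mathfrak S^0$.*

*1) Let $Y=Y^*$ and $A^d\ge\nu(p)$, where $\nu$ is a function with a positive lower bound. Then*
$$\pm b_P(Y)\le n_P(A)+\iint\frac{|Y(p,q)|^2}{2(\nu(p)+\nu(q))}\,dp\,dq. \tag{2.5}$$

*2) One has*
$$\|B_P(Y)\Psi\|\le C\sqrt N\,\|Y\|_2\,\|(1+\mathcal N_P(1))^{1/2}\Psi\|, \tag{2.6}$$
$$\|B(Y)\Psi\|\le C\sqrt N\,\|Y\|_*\,\|(1+H_F)^{1/2}\Psi\|, \tag{2.7}$$
*where $\|Y\|_*=\|Y_{+-}\|_2+\|Y_{++}\varepsilon^{-1/2}\|_2+\|Y_{-+}\varepsilon^{-1/2}\|_2+\|\varepsilon^{-1/2}Y_{--}\|_2$.*

**Proof.** 1) We argue as in [5]. Let $P+Q$ be the one particle density matrix of a state. From $0\le P+Q\le1$ we get $Q^2\le P^\perp QP^\perp-PQP$. Hence the expectation of $n_P(A)$ is at least
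$$\operatorname{tr}\nu Q^2=\tfrac12\iint(\nu(p)+\nu(q))|Q(p,q)|^2 .$$
The expectation of $b_P(Y)$ is $\operatorname{tr}YQ$, and (2.5) follows by completing the square.

2) The $N$ fields form a single field with an extra index, and replacing $Y$ by $Y\otimes1_N$ multiplies Hilbert–Schmidt norms by $\sqrt N$. A term with kernel $y$ that contains an annihilator is a superposition over $q$ of the annihilator of the mode $q$, multiplied on the left by a fermion operator of norm $\|y(\cdot,q)\|_2$. We apply the Schwarz inequality in $q$, with or without the weight $\varepsilon(q)$. The pair creation term is the adjoint of such a term. ∎

We now introduce the ultraviolet cutoff. Let $\chi$ be the characteristic function of a smooth even probability density supported in $[-1,1]$. Put
$$\chi_\Lambda=\chi(p/\Lambda),\qquad \chi_\Lambda(p,q)=\chi(p/\Lambda)\chi(q/\Lambda)\chi(\xi/\Lambda),\qquad L=\log\Lambda\ge2 .$$
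In this section a prime denotes $\Lambda\partial_\Lambda$. For a function $f$ we define two operators by their kernels:
$$W_\Lambda[f]=(2\pi)^{-1/2}\chi_\Lambda(p,q)\hat f(\xi)\beta,\qquad S_\Lambda[f]=-\Delta^{-1}\big(W_\Lambda[f]_{+-}+W_\Lambda[f]_{-+}\big).$$
Thus $W_\Lambda[f]=\chi_\Lambda\,\beta\,(\chi_\Lambda f)\,\chi_\Lambda$ and $\|W_\Lambda[f]\|\le\|f\|_\infty$. We fix an arbitrary $\delta_0\in\mathbb R$, which is the finite part of the mass renormalization, and put
$$\delta_\Lambda=\delta_0+\int\frac{\chi(p/\Lambda)^4}{4\pi\varepsilon(p)}\,dp,\qquad J_\Lambda(\xi)=\int\frac{\chi_\Lambda(p,q)^2\,\tau(p,q)}{2\pi\Delta}\,dp,\qquad \Pi_\Lambda=\delta_\Lambda\chi_\Lambda^2-J_\Lambda .$$
Here $q=p-\xi$, and
$$\tau(p,q)=|P_\pm(p)\beta P_\mp(q)|^2=\frac12\Big(1+\frac{pq-m^2}{\varepsilon(p)\varepsilon(q)}\Big).$$
For real $f$, the first of the following relations is immediate. The second follows from $\nu(p)+\nu(q)\ge2(\nu(p)\nu(q))^{1/2}$ and the Schwarz inequality in $p$:
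$$\iint\frac{|W_\Lambda[f]_{+-}|^2}{\Delta}=(f,J_\Lambda f),\qquad \iint\frac{|W_\Lambda[f]|^2}{2(\nu(p)+\nu(q))}\le\|\chi_\Lambda f\|_2^2\int\frac{\chi(p/\Lambda)^4}{4\pi\nu(p)}\,dp. \tag{2.8}$$

**Lemma 2.2.** *One has $|P_\pm(p)\beta P_\pm(q)|^2=1-\tau\le C\langle\xi\rangle^2r^{-2}$ and*
$$|\Pi_\Lambda(\xi)|\le C\chi(\xi/\Lambda)^2\min(L,\langle\xi\rangle^{1/4}),\qquad |\Pi_\Lambda'(\xi)|\le C\Lambda^{-1/8}\langle\xi\rangle^{3/8}. \tag{2.9}$$
*In particular $\Pi_\Lambda$ has a limit $\Pi_\infty$, and $|\Pi_\Lambda-\Pi_\infty|\le C\Lambda^{-1/8}\langle\xi\rangle^{3/8}$.*

**Proof.** The number $4(1-\tau)$ is the squared distance between the unit vectors in the directions $(p,m)$ and $(q,-m)$, which gives the first bound. With $\chi_p=\chi(p/\Lambda)$ we have $\Pi_\Lambda=\chi_\xi^2\big(\delta_0+(2\pi)^{-1}\int(I_1+I_2)\,dp\big)$, where
$$I_1=\frac{\chi_p^2(\chi_p^2-\chi_q^2)}{2\varepsilon(p)},\qquad I_2=\chi_p^2\chi_q^2\Big(\frac1{2\varepsilon(p)}-\frac\tau\Delta\Big).$$
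Since $\chi$ is a Schwartz function,
$$\int(|I_1|+|I_1'|)\,dp\le CL\min(1,|\xi|/\Lambda)\le C\Lambda^{-1/8}\langle\xi\rangle^{1/4}.$$
Since $|\Delta-2\varepsilon(p)|\le C\langle\xi\rangle$, the bracket in $I_2$ is bounded by
$$C\min\big(\varepsilon(p)^{-1},\langle\xi\rangle\varepsilon(p)^{-2}\big)\le C\langle\xi\rangle^{1/4}\varepsilon(p)^{-5/4}.$$
Finally $|(\chi_p^2\chi_q^2)'|\le C(\varepsilon(p)\langle\xi\rangle/\Lambda)^{1/8}$ and $|(\chi_\xi^2)'|\le C(|\xi|/\Lambda)^{1/8}$. These bounds give (2.9). ∎

Let $\Phi=g\varphi$, $F=\|\chi_\Lambda\Phi\|_2$ and $F_1=\|\langle p/\Lambda\rangle^{-1}\Phi\|_2$. The cutoff Hamiltonian is
$$H_\Lambda=H_0+\lambda B(W_\Lambda[\Phi])+\kappa\delta_\Lambda F^2-E_\Lambda,\qquad E_\Lambda=\kappa\langle\Omega_B,(\Phi,\Pi_\Lambda\Phi)\Omega_B\rangle. \tag{2.10}$$
By (2.2) and (2.9),
$$F\le CF_1,\qquad F_1^2\le C(H_B+L),\qquad |\nabla F|+|\nabla F_1|\le C,\qquad |E_\Lambda|\le CL^2. \tag{2.11}$$

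**Lemma 2.3.** *There are constants $\Lambda_0$ and $z_0$ such that, for $\Lambda\ge\Lambda_0$ and $z\ge z_0(N+L^2)$, the operator $K=H_\Lambda+z$ is self-adjoint on $\mathcal D(H_0)$ and*
$$H_B+L^{-1}H_F+L\le K\le CL(H_0+z), \tag{2.12}$$
$$\|F_1^2\Psi\|+\|K^{1/2}F_1\Psi\|\le C\|K\Psi\|,\qquad \|F_1^4\Psi\|\le C\|K^2\Psi\|. \tag{2.13}$$

**Proof.** We take $\Lambda_0$ so large that $\delta_\Lambda\ge0$. The operator $F^2$ is $H_0$-bounded, and (2.1) gives $\|(H_0+yF^2)\Psi\|^2\ge\|H_0\Psi\|^2-Cy\|\Psi\|^2$ for $y\ge0$. Self-adjointness on $\mathcal D(H_0)$ therefore extends from $y=0$ to $y=\kappa\delta_\Lambda$ by finitely many applications of the Kato–Rellich theorem. The Yukawa term is an infinitesimal perturbation, because $\operatorname{tr}|W_\Lambda[\Phi]|\le C\Lambda F$.

Write $W_\Lambda[\Phi]=W_1+W_2$, where $W_1$ is the restriction of the kernel to $|p|,|q|>p_0$. We use (2.5) and the estimate in (2.8) with $\nu=(1-L^{-1})\varepsilon$. Since $(1-L^{-1})^{-1}\le1+2/L$, we obtain
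$$\lambda B(W_1)\ge-(1-L^{-1})H_F-\kappa F^2\Big(\delta_\Lambda+C-\int_{|p|\le p_0}\frac{\chi(p/\Lambda)^4}{4\pi\varepsilon(p)}\,dp\Big),$$
with $C$ independent of $p_0$. We choose $p_0$ and then $\Lambda_0$ so that the bracket is at most $\delta_\Lambda-1$.

Let $\zeta\in C_c^\infty$ equal one within distance one of the support of $g$. Then $1_{|p|\le p_0}(\chi_\Lambda\Phi)$ is the product of the Hilbert–Schmidt operators $1_{|p|\le p_0}\zeta\langle p\rangle$ and $\langle p\rangle^{-1}(\chi_\Lambda\Phi)$. Hence $\operatorname{tr}|W_2|\le CF$ and
$$\lambda B(W_2)\ge-C\lambda NF\ge-\kappa F^2-CN .$$
This proves the lower bound in (2.12). The upper bound follows from (2.5) and (2.8) with $\nu=\varepsilon$, and from (2.11).

The function $G=\min(F_1,R)$ commutes with $K-H_B$, and $G^2\le CK$. For $j=1,2$, (2.1) gives
$$C^{-1}\|G^{2j}\Psi\|^2\le\|K^{1/2}G^{2j-1}\Psi\|^2\le\|G^{2j}\Psi\|\,\|G^{2j-2}K\Psi\|+C\|G^{2j-2}\Psi\|^2 .$$
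Taking $j=1$, then $j=2$, and letting $R\to\infty$ proves (2.13). ∎

From now on $\Lambda\ge\Lambda_0$. We can now remove the cutoff.

**Proposition 2.1.** *There is a self-adjoint operator $H$ such that*
$$\|(e^{-itH_\Lambda}-e^{-itH})\Psi\|\le C\Lambda^{-1/100}\|(N+H_0)^{1/4}\Psi\|. \tag{2.14}$$

**Proof.** We show that $H_\Lambda'$ is a commutator up to a small remainder. Let $X[f]=S_\Lambda[f]_{+-}-S_\Lambda[f]_{-+}$, and let $T=\lambda B(X'[\Phi])$, which is antisymmetric. By (2.8), the trace term of (2.4) contributes $-\kappa(\Phi,J_\Lambda'\Phi)$ to $[\lambda B(W_\Lambda[\Phi]),T]$. Therefore
$$H_\Lambda'+[H_\Lambda,T]=R_1+R_2+R_3, \tag{2.15}$$
where
$$R_1=\lambda\int dk\,a^*(k)B(Y_k)+\text{h.c.},\qquad Y_k=W_\Lambda'[gf_k]+[D,X'[gf_k]]+\omega(k)X'[gf_k],$$
$$R_2=\lambda^2B\big([W_\Lambda[\Phi],X'[\Phi]]\big),\qquad R_3=\kappa:(\Phi,\Pi_\Lambda'\Phi):\ .$$
The identity holds on smooth finite particle vectors, and it extends to $\mathcal D(H_0)$ as a form identity by the bounds that follow.

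With $W'=W'_\Lambda[gf_k]$, the diagonal blocks of $Y_k$ are those of $W'$, while
$$(Y_k)_{+-}=\frac{\omega(\xi)-\omega(k)}\Delta W'_{+-},\qquad (Y_k)_{-+}=\frac{\omega(\xi)+\omega(k)}\Delta W'_{-+}.$$
We have $|W'|\le C(r/\Lambda)^{1/4}\omega(k)^{-1/2}|\hat g(\xi+k)|$ and $|\omega(\xi)-\omega(k)|\le|\xi+k|$. By Lemma 2.2, the squared kernel of each block is therefore at most
$$C\Lambda^{-1/2}\omega(k)^{-1}\langle\xi+k\rangle^2|\hat g(\xi+k)|^2$$
times $r^{-3/2}$ for the block $+-$, and times $r^{-3/2}\langle\xi\rangle^2\le C\langle\xi\rangle^{3/4}r^{-1/4}$ for the other blocks. Integrating first at fixed $\xi$ gives $\|Y_k\|_*^2\le C\Lambda^{-1/2}\omega(k)^{-1/4}$. By (2.3) and (2.7),
$$\pm R_1\le C\Lambda^{-1/4}(1+H_0).$$

Next, $|\chi_\Lambda(p,q)'|\le C(r/\Lambda)\langle r/\Lambda\rangle^{-2}$, so that
$$|X'[\Phi](p,q)|\le C\Lambda^{-1}\langle q/\Lambda\rangle^{-1}\langle\xi/\Lambda\rangle^{-1}|\hat\Phi(\xi)|,\qquad \|X'[\Phi]\|_2\le C\Lambda^{-1/2}F_1. \tag{2.16}$$
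By the Schwarz inequality, the kernels of $W_\Lambda[\Phi]X'[\Phi]$ and of its adjoint are bounded by $C\Lambda^{-1}\langle p/\Lambda\rangle^{-1}\langle q/\Lambda\rangle^{-1}F_1^2$. We apply (2.5) with $\nu=\Lambda^{-1/2}\varepsilon$ and use $N\lambda^4\le\kappa_0^2$. This gives
$$\pm R_2\le C\Lambda^{-1/2}(H_F+F_1^4).$$

Finally (2.9) gives $\|\omega^{-1/2}g\Pi_\Lambda'g\,\omega^{-1/2}\|_2^2\le C\Lambda^{-1/4}\int\langle k\rangle^{-5/4}dk$. Hence $\pm R_3\le C\Lambda^{-1/8}(1+H_B)$ by (2.2).

Let the cutoff vary in $[\Lambda,2\Lambda]$, with $z=z_0(N+\log^22\Lambda)$ fixed. By (2.15),
$$(K^{-1})'=-K^{-1}(R_1+R_2+R_3)K^{-1}+TK^{-1}-K^{-1}T .$$
By (2.6), (2.16) and Lemma 2.3, $\|TK^{-1}\|\le C\Lambda^{-1/2}L^{1/2}$. Lemma 2.3 also controls the remainders. Thus two operators $K_1,K_2$ with cutoffs in that interval satisfy
$$\|K_1^{-1}-K_2^{-1}\|\le\eta:=CL\Lambda^{-1/8}.$$

Let $Z=e^{-itK_1}-e^{-itK_2}$. Duhamel's formula gives $\|K_1^{-1}ZK_2^{-1}\|\le|t|\eta$. Also $\|ZK_2^{-1}-K_1^{-1}Z\|\le2\eta$, so that $Z^*Z\le C\eta^2K_2^4$. Since $Z^*Z\le4$, operator monotonicity of roots and (2.12) give
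$$Z^*Z\le C(Z^*Z)^{1/4}\le C\eta^{1/2}L^3(N+H_0),$$
and then
$$Z^*Z\le2(Z^*Z)^{1/2}\le C\eta^{1/4}L^{3/2}(N+H_0)^{1/2}\le C\Lambda^{-1/50}(N+H_0)^{1/2}.$$
We sum over dyadic intervals. The groups $e^{-itH_\Lambda}$ converge strongly and locally uniformly in $t$, with the rate (2.14). The limit is a strongly continuous unitary group, and Stone's theorem defines $H$. ∎

## 3. The limiting theory

We now give a meaning to (1.3) and solve it. Put $\rho_\infty[Y](x)=\operatorname{tr}\beta Y(x,x)$, where the kernel is taken in position space. Put $\rho_\Lambda[Y]=\rho_\infty[\chi_\Lambda(p,q)Y]$, so that $\int f\rho_\Lambda[Y]=\operatorname{tr}W_\Lambda[f]Y$. With $w=gu$ and $Q=P-P_-$, the cutoff version of (1.3) is
$$\ddot u+\omega^2u=-\kappa g\big(\rho_\Lambda[Q]+2\delta_\Lambda\chi_\Lambda^2w\big),\qquad i\dot P=[D+W_\Lambda[w],P]. \tag{3.1}$$

We separate the singular part of $Q$ by writing $Q=S_\Lambda[w]+G$. Since $\rho_\Lambda[S_\Lambda[w]]=-2J_\Lambda w$ by (2.8), the system becomes
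$$\begin{aligned}\ddot u+\omega^2u&=-\kappa g\big(\rho_\Lambda[G]+2\Pi_\Lambda w\big),\\ i\dot G&=[D,G]+\big[W_\Lambda[w],S_\Lambda[w]+G\big]-iS_\Lambda[\dot w]+R_\Lambda[w].\end{aligned} \tag{3.2}$$
Here $R_\Lambda[w]=[D,S_\Lambda[w]]+[W_\Lambda[w],P_-]$ has kernel $\omega(\xi)\Delta^{-1}(W_\Lambda[w]_{+-}-W_\Lambda[w]_{-+})$. The next lemma shows that (3.2) makes sense for $\Lambda=\infty$, where $\chi_\Lambda=1$.

**Lemma 3.1.** *Let $\Lambda\le\infty$ and $s\in\{0,1/4\}$.*

*1) One has*
$$|S_\Lambda[f]|_s\le C\|f\|_2,\qquad |R_\Lambda[f]|_s+\|\Pi_\Lambda f\|_2\le C\|f\|_{H^1},\qquad |[W_\Lambda[f],Y]|_s\le C\|f\|_{H^1}|Y|_s .$$

*2) If $i\dot G=[D,G]+Y$ on $I=[-t_0,t_0]$, then*
$$\|\rho_\Lambda[G]\|_{L^2(I\times\mathbb R)}\le C\Big(|G(0)|_s+\int_I|Y|_s\,dt\Big).$$

*3) The difference between the values of each expression at $\Lambda$ and at $\infty$ obeys the same estimate, with $s=0$ on the left, $s=1/4$ on the right, and an extra factor $\Lambda^{-1/8}$.*

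**Proof.** 1) The first two bounds follow from $\int r^{-3/2}dp\le C$ and from Lemma 2.2. The third follows from Young's inequality, since $r(p,q)\le C\langle p-p_1\rangle r(p_1,q)$ and $\|\langle\xi\rangle^{1/4}\hat f\|_{L^1}\le C\|f\|_{H^1}$.

2) Multiplication of kernels by $\chi_\Lambda(p,q)$ commutes with $[D,\cdot]$, so we may take $\Lambda=\infty$. We move $[m\beta,G]$ into the source. By Duhamel's formula it then suffices to treat $G(t)=e^{-it\sigma_3p}Ge^{it\sigma_3p}$. In that case
$$\rho_\infty[G(t)](x)=G_{12}(x-t,x+t)+G_{21}(x+t,x-t),$$
which has norm at most $\|G\|_2$ in $L^2(\mathbb R^2)$. This is the usual null form estimate for the one dimensional Dirac equation (compare [6]). It defines $\rho_\infty[G]$ by density.

3) We repeat these arguments using $|1-\chi_\Lambda(p,q)|\le C(r/\Lambda)^{1/4}$ and Lemma 2.2. For the commutator we also use $r(p,p_1)\le C\langle p-p_1\rangle r(p_1,q)$. ∎

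By a solution of (1.3) we mean a mild solution of (3.2) with $\Lambda=\infty$. Thus
$$\rho_{\rm ren}=\rho_\infty[G]+2\Pi_\infty w=\lim_{\Lambda\to\infty}\big(\rho_\infty[\chi_\Lambda(p,q)^2Q]+2\delta_\Lambda\chi_\Lambda^2w\big). \tag{3.3}$$
The last expression shows that $\rho_{\rm ren}$ is local. Near a point $x$, it depends only on $w$ near $x$ and on the position space kernel of $Q$ near $(x,x)$.

We call the data $(u_0,u_1,P_0)$ *admissible* if $u_0\in H^2$ and $u_1\in H^1$ are real, and $P_0$ is a sea with
$$P_0-P_--S_\infty[gu_0]\in\mathfrak S^1. \tag{3.4}$$
This says that the high momentum part of the sea is already polarized by the initial field. Such a preparation is familiar in the physics literature [4].

**Lemma 3.2.** *Let $S_1,S_2\in\mathfrak S^0$ be self-adjoint, with vanishing diagonal blocks and with $\varepsilon S_j$ bounded. Let $P_1$ be a sea with $P_1-P_--S_1\in\mathfrak S^1$. Put*
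$$X=(S_2-S_1)_{+-}-(S_2-S_1)_{-+},\qquad P_2=e^XP_1e^{-X}.$$
*Then $\|P_2-P_1\|_2\le2\|S_2-S_1\|_2$, and $|P_2-P_--S_2|_1$ is bounded in terms of the norms in the assumptions.*

**Proof.** The first bound holds because $X^*=-X$. Let $Q_1=P_1-P_-$. Since $[X,P_-]=S_2-S_1$,
$$P_2-P_--S_2=(Q_1-S_1)+[X,Q_1]+\sum_{n\ge2}\frac1{n!}\operatorname{ad}_X^n(P_-+Q_1).$$
The operators $\varepsilon X$ and $\varepsilon Q_1$ are bounded, and $\varepsilon$ commutes with $P_-$. Each product on the right contains at least two factors taken from $X$ and $Q_1$. The first of them absorbs a factor $\varepsilon$ on the left, and the second is Hilbert–Schmidt. The series converges, and self-adjointness gives the bound with $\varepsilon$ on the right. ∎

The choice $S_1=0$, $S_2=S_\infty[gu_0]$ produces admissible data for every $(u_0,u_1)\in H^2\times H^1$, starting from any sea in $P_-+\mathfrak S^1$. From now on we fix admissible data. The choice $P_1=P_0$, $S_1=S_\infty[gu_0]$, $S_2=S_\Lambda[gu_0]$ gives seas $P_{0\Lambda}$ with $P_{0\infty}=P_0$ and
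$$|P_{0\Lambda}-P_--S_\Lambda[gu_0]|_1\le C,\qquad \|P_{0\Lambda}-P_0\|_2\le C\Lambda^{-1/8}. \tag{3.5}$$
We write $\mathcal X_s=H^1\times L^2\times\mathfrak S^s$.

**Proposition 3.1.** *Let $0\le\kappa\le\kappa_0$ and $\Lambda\le\infty$. The system (3.2) with data $(u_0,u_1,P_{0\Lambda})$ has a unique solution $(u_\Lambda,\dot u_\Lambda,G_\Lambda)\in C(\mathbb R,\mathcal X_{1/4})$, and $P_\Lambda(t)$ is a sea. Denote the solution for $\Lambda=\infty$ by $(u,P)$. Then, for $\Lambda<\infty$,*
$$\|u_\Lambda\|_{H^1}+\|\dot u_\Lambda\|_{H^1}+|Q_\Lambda|_{1/4}+\|\dot P_\Lambda\|_2+\|[\varepsilon,P_\Lambda]\|_2\le C, \tag{3.6}$$
$$\|u_\Lambda-u\|_{H^1}+\|\dot u_\Lambda-\dot u\|_2+\|P_\Lambda-P\|_2\le C\Lambda^{-1/8}. \tag{3.7}$$

**Proof.** *Local theory.* For a given $u$, the second equation in (3.2) is linear in $G$. We solve it and insert the result in the first equation. By Lemma 3.1, the source lies in $L^2_tL^2_x$ and is a locally Lipschitz function of $u$. Passing to $L^1_tL^2_x$ gains the square root of the length of the time interval. Contraction gives a unique local solution, on an interval depending only on the norm of the data in $\mathcal X_{1/4}$.

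The same estimates, iterated over short intervals, give a stability property for two solutions bounded in $\mathcal X_{1/4}$. If their cutoffs agree, their distance in $\mathcal X_0$ is at most $C$ times their initial distance. If their cutoffs are $\Lambda$ and $\infty$, one must add $C\Lambda^{-1/8}$.

*A priori bounds.* Let $\Lambda<\infty$, and omit it from the unknowns. Since $W_\Lambda$ is smoothing, the solution is continuous in $H^2\times H^1\times\mathfrak S^1$ and of class $C^1$ in $\mathcal X_0$. The operator $P$ evolves unitarily and remains a projection. With $W=W_\Lambda[w]$, the energy
$$\tfrac12\|\dot u\|_2^2+\tfrac12\|\omega u\|_2^2+\kappa\big\{\operatorname{tr}\varepsilon Q^2+\operatorname{tr}WQ+\delta_\Lambda\|\chi_\Lambda w\|_2^2\big\}$$
is conserved. Indeed $Z=-i[W,P]$ satisfies $PZ+ZP=Z$, so that $QZ+ZQ=Z_{++}-Z_{--}$. Hence $\frac d{dt}\operatorname{tr}\varepsilon Q^2=\operatorname{tr}DZ=-\operatorname{tr}W\dot Q$, and the remaining terms cancel by the first equation in (3.1).

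By completing the square and using (2.8), the curly bracket is at least $\delta_0\|\chi_\Lambda w\|_2^2$. To bound it from above at $t=0$, we write $Q=S+G$ with $S=S_\Lambda[w]$. We have $\operatorname{tr}\varepsilon S^2\le(w,J_\Lambda w)$ and $\operatorname{tr}WS=-2(w,J_\Lambda w)$. The Schwarz inequality gives $\|\rho_\Lambda[G]\|_2\le C|G|_1$. The bracket is therefore at most
$$(w,\Pi_\Lambda w)+C\|w\|_2|G|_1+C|G|_1^2,$$
which is bounded at $t=0$ by (3.5). Hence $\|\dot u\|_2^2+\|\omega u\|_2^2\le C(1+\|u\|_2^2)$. Gronwall's lemma bounds $(u,\dot u)$ in $H^1\times L^2$, and then $G$ in $\mathfrak S^{1/4}$ by the second equation in (3.2).

The cutoff solutions are thus global and bounded uniformly in $\Lambda$. By stability they converge in $\mathcal X_0$ to the solution with $\Lambda=\infty$, as long as it exists. That solution inherits their bound in $\mathcal X_{1/4}$ and is global as well. It satisfies (3.7), and $P(t)$ is a projection as a limit of projections.

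*Time derivatives.* By (3.2) and (3.5), the derivative of the cutoff solution at $t=0$ is bounded in $\mathcal X_0$ uniformly in $\Lambda$. Stability, applied to the solution and its time translates, gives $\|\dot u\|_{H^1}+\|\dot G\|_2\le C$. This bounds $\dot P=S_\Lambda[\dot w]+\dot G$, and also $\|[D,G]\|_2$ by (3.2). Comparing blocks gives $\|[\varepsilon,G]\|_2\le\|[D,G]\|_2$. Finally $\|[\varepsilon,S_\Lambda[w]]\|_2\le C\|w\|_{H^1}$, because $|\varepsilon(p)-\varepsilon(q)|\le|\xi|$. This proves (3.6). ∎

## 4. The limit $\lambda\to0$

We define the Weyl operator
$$\mathcal C(t)=\exp\big(i\lambda^{-1}(\varphi(\dot u(t))-\pi(u(t)))\big),$$
and similarly $\mathcal C_\Lambda(t)$ with $u_\Lambda$. The state to be approximated is
$$\Psi(t)=e^{-itH}\,\mathcal C(0)\big(\Omega_B\otimes\Omega_{P_0}^{\otimes N}\big). \tag{4.1}$$

We first keep the cutoff. Up to and including Proposition 4.2, $\Lambda$ is finite, and we omit it from $u_\Lambda$, $P_\Lambda$ and $W_\Lambda$. Let $h=D+W[w]$ and
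$$\Theta(t)=\mathcal C_\Lambda(t)^*e^{-itH_\Lambda}\,\mathcal C(0)\big(\Omega_B\otimes\Omega_{P_{0\Lambda}}^{\otimes N}\big).$$
In the generator of $\Theta$ we normal order the fermions with respect to $P(t)$. The terms that are linear in $\varphi$ and contain no fermion operator add up to
$$\lambda^{-1}\varphi\big(\ddot u+\omega^2u+\kappa g(\rho_\Lambda[Q]+2\delta_\Lambda\chi_\Lambda^2w)\big),$$
which vanishes by (3.1). After multiplication by a phase, $\Theta$ therefore satisfies
$$i\dot\Theta=\big(\mathcal L+B_P(h)\big)\Theta,\qquad \mathcal L=H_B+\kappa\delta_\Lambda F^2+\lambda B_P(W[\Phi]). \tag{4.2}$$

Let $U(t)$ be the propagator of $h(t)$, and $\mathcal U(t)$ that of $b_{P(t)}(h(t))$. Then $P(t)=UP(0)U^*$, the vector $\mathcal U\Omega_{P(0)}$ is a multiple of $\Omega_{P(t)}$, and $\mathcal U^*b_{P(t)}(Y)\,\mathcal U=b_{P(0)}(U^*YU)$. We call conjugation by $\mathcal U^{\otimes N}$ passing to the *moving frame*. It freezes $P$, removes $B_P(h)$ from (4.2), and turns $\mathcal D_tY=\dot Y+i[h,Y]$ into the ordinary time derivative.

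Since $(u,\dot u,Q)$ is continuous in $H^2\times H^1\times\mathfrak S^1$, all these transformations preserve $\mathcal D(H_0)$. The vector $\Theta$ is continuous in $\mathcal D(H_0)$ and of class $C^1$ in $\mathcal H$, which justifies the differentiations below.

**Proposition 4.1.** *One has*
$$\big\langle\Theta,\big(H_B+F^2+\mathcal N_P(1)+L^{-1}\mathcal N_P(\varepsilon)\big)\Theta\big\rangle\le CL^2. \tag{4.3}$$

**Proof.** Let
$$A=P^\perp hP^\perp-PhP=\varepsilon-(DQ+QD)+\big(W[w]-W[w]P-PW[w]\big).$$
The last bracket is bounded. Moreover
$$r\,(\varepsilon(p)\varepsilon(q))^{-3/8}\le C\big(r^{1/4}+|\varepsilon(p)-\varepsilon(q)|\big),$$
so (3.6) bounds the Hilbert–Schmidt norm of $\varepsilon^{-3/8}(DQ+QD)\varepsilon^{-3/8}$. Hence $A\ge\varepsilon-C\varepsilon^{3/4}$. For constants $\gamma_1,\gamma_2$ to be chosen, we define the modified energy
$$M(t)=1+\mathcal L+\mathcal N_P(A+\gamma_1\varepsilon^{-1})+\gamma_2F^2 .$$

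*Lower bound.* Let $\nu_0=\varepsilon^{1/2}+L^{-1}\varepsilon$. By (3.6), $[\nu_0,P]$ is bounded, and so is $\nu_0^d-\nu_0$. Therefore
$$(A+\gamma_1\varepsilon^{-1}-\nu_0)^d\ge\nu:=(1-L^{-1})\varepsilon-C\varepsilon^{3/4}+\tfrac12\gamma_1\varepsilon^{-1},$$
with $C$ independent of $\gamma_1$. We choose $\gamma_1$ so that $\nu\ge\varepsilon/4$. Then $\nu^{-1}\le(1+4/L)\varepsilon^{-1}+C\varepsilon^{-5/4}$, and the last integral in (2.8) is at most $\delta_\Lambda+C$. By (2.5),
$$\lambda B_P(W[\Phi])+\mathcal N_P(A+\gamma_1\varepsilon^{-1}-\nu_0)\ge-\kappa(\delta_\Lambda+C)F^2 .$$
The divergent part is exactly compensated by the mass counterterm. For $\gamma_2$ large enough we obtain
$$M\ge1+H_B+F^2+\mathcal N_P(\nu_0). \tag{4.4}$$

*Time derivative.* We have $\mathcal N_P(A+\gamma_1\varepsilon^{-1})=B_P(h_1)$, where
$$h_1=h^d+\gamma_1\big(P^\perp\varepsilon^{-1}P^\perp-P\varepsilon^{-1}P\big).$$
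This operator commutes with $P$, so it produces no trace term in (2.4). Computing $\dot M+i[\mathcal L,M]$ in the moving frame gives
$$\frac d{dt}\langle\Theta,M\Theta\rangle=\Big\langle\Theta,\Big(B_P(\mathcal D_th_1)+i\lambda B_P\big([h-h_1,W[\Phi]]\big)+i\gamma_2[H_B,F^2]\Big)\Theta\Big\rangle. \tag{4.5}$$

We have $\mathcal D_tP=0$, $\mathcal D_th=W[\dot w]$ and $\mathcal D_t\varepsilon^{-1}=i[W[w],\varepsilon^{-1}]$. Thus $\mathcal D_th_1$ commutes with $P$ and is bounded by (3.6). The first operator in (4.5) is bounded in the form sense by $C\mathcal N_P(1)$.

Next, $\|h-h^d\|_2=\|[h,P]\|_2=\|\dot P\|_2\le C$. Hence $h-h_1$ differs from $-\gamma_1\varepsilon^{-1}(P_+-P_-)$ by an operator bounded in $\mathfrak S^0$. Also
$$\|W[gf_k]\|+\|W[gf_k]\varepsilon^{-1}\|_2+\|\varepsilon^{-1}W[gf_k]\|_2\le C\omega(k)^{-1/2}.$$
It follows that $\|[h-h_1,W[gf_k]]\|_2\le C\omega(k)^{-1/2}$. By (2.3) and (2.6), the second operator in (4.5) is bounded by $C(1+H_B+\mathcal N_P(1))$.

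The expectation of the third operator is at most $C\|F\Theta\|\,\|H_B^{1/2}\Theta\|$, since $|\nabla F^2|\le CF$.

By (4.4), the modulus of (4.5) is at most $C\langle\Theta,M\Theta\rangle$. Initially
$$\langle\Theta,M\Theta\rangle=1+(\kappa\delta_\Lambda+\gamma_2)\|F\Omega_B\|^2\le CL^2 .$$
Gronwall's lemma and (4.4) give (4.3). ∎

We next describe the fluctuations. Their state space is $\mathcal K=\mathcal F_B\otimes\Gamma(\mathfrak S^0)$, where $\Gamma$ denotes the symmetric Fock space. The creation operators of the second factor are written $c^*(Y)$. For any sea $P$, the map $Y\mapsto b_P(Y)\Omega_P$ identifies $P^\perp\mathfrak S^0P$ isometrically with the one pair states in $\mathcal F$. We define a partial isometry $\mathcal I_P:\mathcal K\to\mathcal H$, acting trivially on $\mathcal F_B$, by
$$\mathcal I_PY^{\otimes n}=\binom Nn^{1/2}\operatorname{Sym}\Big((b_P(Y)\Omega_P)^{\otimes n}\otimes\Omega_P^{\otimes(N-n)}\Big) \tag{4.6}$$
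for $n\le N$, and by zero for $n>N$.

Let $\Xi_\Lambda(t)\in\mathcal K$ evolve from the vacuum under the quadratic Hamiltonian
$$H_B+\kappa\delta_\Lambda F^2+d\Gamma([h,\cdot])+\sqrt\kappa\,\big(c^*(v)+c(v)\big),\qquad v=P^\perp W[\Phi]P. \tag{4.7}$$
Its Heisenberg equations are the linearization of (3.1). The coefficients of the second and fourth terms are Hilbert–Schmidt, decrease rapidly in the boson momenta, and lie in $\mathfrak S^1$ in the pair variable. By the standard theory of quadratic Hamiltonians (see [14]), $\Xi_\Lambda(t)$ is a centred Gaussian state whose free energy is locally bounded in time. It contains only pairs in $P(t)^\perp\mathfrak S^0P(t)$, and it depends on $N$ and $\lambda$ only through $\kappa$.

We compare vectors up to a phase, by means of $\operatorname{dist}(\Psi_1,\Psi_2)=\min_\theta\|\Psi_1-e^{i\theta}\Psi_2\|$.

**Proposition 4.2.** *One has*
$$\operatorname{dist}(\Theta,\mathcal I_P\Xi_\Lambda)+\operatorname{dist}(\mathcal I_P^*\Theta,\Xi_\Lambda)\le C\lambda^{1/2}L^{9/4}. \tag{4.8}$$

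**Proof.** We work in the moving frame and keep the same letters for the transported objects. The vector $\Theta$ is symmetric in the flavours. Following [22], we use (4.6), with arbitrary vectors of $\Omega_P^\perp$ in place of one pair states, to identify the symmetric part of $\mathcal F^{\otimes N}$ with the subspace $\mathcal N_{\rm ex}\le N$ of $\Gamma(\Omega_P^\perp)$. Here $\mathcal N_{\rm ex}$ is the number operator of $\Gamma(\Omega_P^\perp)$.

Both $\Theta$ and $\Xi_\Lambda$ then lie in $\mathcal F_B\otimes\Gamma(\Omega_P^\perp)$. Each distance in (4.8) is at most $\|\Theta-\Xi_\Lambda\|$, as one sees by projecting on $\mathcal N_{\rm ex}\le N$ and on the Fock space of pairs respectively. The operator $\mathcal N_P(\varepsilon)$ becomes $\mathcal E=d\Gamma(n_P(\varepsilon))\ge m\,\mathcal N_{\rm ex}$.

Let $b=b_P(W[\Phi])$ and let $b^\perp$ be its compression to $\Omega_P^\perp$. We have $b\,\Omega_P=v$, which is orthogonal to $\Omega_P$. Therefore
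$$\lambda B_P(W[\Phi])=\sqrt\kappa\,\big(c^*(v)(1-\mathcal N_{\rm ex}/N)_+^{1/2}+\text{h.c.}\big)+\lambda\,d\Gamma(b^\perp).$$
The difference of the two generators is
$$\mathcal R=\lambda\,d\Gamma(b^\perp)-\big(c^*(v)\varrho+\varrho\,c(v)\big),\qquad 0\le\varrho=\sqrt\kappa\,\big(1-(1-\mathcal N_{\rm ex}/N)_+^{1/2}\big)\le\lambda\,\mathcal N_{\rm ex}^{1/2}.$$

Fix $\varphi$. By (2.5) and (2.8) with $\nu=\eta\varepsilon/2$,
$$\pm b\le\eta\,n_P(\varepsilon)+CLF^2/\eta\qquad\text{for all }\eta>0. \tag{4.9}$$
Since $n_P(\varepsilon)\ge m$ on $\Omega_P^\perp$, the choice $\eta=L^{1/2}F$ gives $\pm d\Gamma(b^\perp)\le CL^{1/2}F\mathcal E$. For $\zeta\in\Omega_P^\perp$, (4.9) also gives
$$|\langle\zeta,b\,\Omega_P\rangle|^2\le\big(\eta\langle\zeta,n_P(\varepsilon)\zeta\rangle+CLF^2\|\zeta\|^2/\eta\big)\,CLF^2/\eta .$$
Letting $\eta\to\infty$, we get $\|n_P(\varepsilon)^{-1/2}v\|^2\le CLF^2$, hence $c^*(v)c(v)\le CLF^2\mathcal E$. We now integrate over $\varphi$ and obtain
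$$\Big|\frac d{dt}\|\Theta-\Xi_\Lambda\|^2\Big|\le2|\langle\Theta,\mathcal R\,\Xi_\Lambda\rangle|\le C\lambda L^{1/2}\|\mathcal E^{1/2}\Theta\|\,\|F\mathcal E^{1/2}\Xi_\Lambda\|.$$

We can write $F^2=\sum_i\varphi_i^2$ and $\mathcal E=\sum_jc_j^*c_j$, with smeared fields $\varphi_i$ and annihilators $c_j$ that commute. Wick's theorem and the Schwarz inequality give $\|\varphi_ic_j\Xi_\Lambda\|^2\le3\|\varphi_i\Xi_\Lambda\|^2\|c_j\Xi_\Lambda\|^2$. Together with (4.3), this yields
$$\|\Theta-\Xi_\Lambda\|^2\le C\lambda L^2\sup_{|t|\le t_0}\|F\Xi_\Lambda\|\,\|\mathcal E^{1/2}\Xi_\Lambda\|. \tag{4.10}$$

The supremum is finite and, for fixed $\kappa$ and $\Lambda$, independent of $N$. Letting $N\to\infty$ with $\lambda=(\kappa/N)^{1/2}$, we see that $\Theta\to\Xi_\Lambda$ in norm. Lower semicontinuity and (4.3) then give
$$\|F\Xi_\Lambda\|\le CL,\qquad \|\mathcal E^{1/2}\Xi_\Lambda\|\le CL^{3/2}. \tag{4.11}$$
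Inserting (4.11) in (4.10), for the original value of $N$, proves (4.8). ∎

In order to remove the cutoff we need the continuity of $\mathcal I_P$ with respect to $P$.

**Lemma 4.1.** *For two seas $P_1,P_2$, the phase of $\Omega_{P_2}$ can be chosen so that $\|\mathcal I_{P_1}-\mathcal I_{P_2}\|\le CN\|P_1-P_2\|_2$.*

**Proof.** We may assume that $\eta=\|P_1-P_2\|_2$ is small. The unitary part of $P_2P_1+P_2^\perp P_1^\perp$ has the form $e^X$ with $\|X\|_2\le C\eta$, and it conjugates $P_1$ to $P_2$. It is implemented by $e^{b_{P_1}(X)}$, and we take $\Omega_{P_2}=e^{b_{P_1}(X)}\Omega_{P_1}$.

Define contractions $j_P:\mathbb C\oplus\mathfrak S^0\to\mathcal F$ by $j_P(z,Y)=(z+b_P(Y))\Omega_P$. Then
$$j_{P_2}(z,e^XYe^{-X})=e^{b_{P_1}(X)}j_{P_1}(z,Y).$$
By (2.6), $b_{P_1}(X)$ has norm at most $C\eta$ on the range of $j_{P_1}$. Hence $\|j_{P_1}-j_{P_2}\|\le C\eta$. Finally, $\mathcal I_P$ is the product of $j_P^{\otimes N}$ and of a contraction independent of $P$. ∎

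We now come to the main result. From here on, $(u,P)$ again denotes the solution of (1.3) without ultraviolet cutoff.

**Proposition 4.3.** *Let $(u_0,u_1,P_0)$ be admissible and let $\kappa_0,t_0>0$.*

*1) For $0<\kappa\le\kappa_0$ and $|t|\le t_0$, the vectors $\Xi_\Lambda(t)$ converge up to phases, as $\Lambda\to\infty$, to a centred Gaussian unit vector $\Xi(t)\in\mathcal K$.*

*2) There is a constant $C$ such that, for all $N\ge1$ and $0<\lambda\le1/2$ with $\kappa=N\lambda^2\le\kappa_0$, and for all $|t|\le t_0$, the state (4.1) satisfies*
$$\operatorname{dist}\big(\Psi(t),\ \mathcal C(t)\,\mathcal I_{P(t)}\,\Xi(t)\big)\le C\lambda^{1/2}|\log\lambda|^{9/4}. \tag{4.12}$$

**Proof.** We may assume that $\lambda$ is small. We first replace the cutoff objects in (4.8) by their limits, using $N\le\kappa_0\lambda^{-2}$.

We have $H_F^{1/2}\le\mathcal N_{P_-}(\varepsilon^{1/2})$, and the expectation of the latter operator in $\Psi(0)$ is $N\operatorname{tr}\varepsilon^{1/2}(P_0-P_-)^2\le CN$. The expectation of $H_B$ is at most $C\lambda^{-2}$. By Proposition 2.1, replacing $H$ by $H_\Lambda$ in (4.1) costs at most $C\lambda^{-1}\Lambda^{-1/100}$.

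By Lemma 4.1, (3.5) and (3.7), replacing $\Omega_{P_0}^{\otimes N}$ and $\mathcal I_{P(t)}$ by their cutoff versions costs at most $C\lambda^{-2}\Lambda^{-1/8}$.

Up to a phase, $\mathcal C(t)^*\mathcal C_\Lambda(t)$ is the exponential of a linear field. By (3.7) and (4.3), it moves $\Theta$ by at most
$$C\lambda^{-1}\Lambda^{-1/8}\|(1+H_B)^{1/2}\Theta\|\le C\lambda^{-1}\Lambda^{-1/8}L .$$

Altogether, for every $\Lambda\ge\Lambda_0$,
$$\operatorname{dist}(\mathcal C^*\Psi,\mathcal I_P\Xi_\Lambda)+\operatorname{dist}(\mathcal I_P^*\,\mathcal C^*\Psi,\Xi_\Lambda)\le C\big(\lambda^{1/2}L^{9/4}+\lambda^{-2}\Lambda^{-1/100}\big). \tag{4.13}$$

For $j\ge0$ put $N_j=4^jN$, $\lambda_j=2^{-j}\lambda$ and $\Lambda^{(j)}=\lambda_j^{-300}$. All the pairs $(N_j,\lambda_j)$ have the same $\kappa$, and therefore the same vectors $\Xi_\Lambda$. We apply (4.13) to the pair $(N_j,\lambda_j)$, with $\Lambda^{(j)}\le\Lambda\le\Lambda^{(j+1)}$. The right side is at most
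$$\eta_j=C\lambda_j^{1/2}|\log\lambda_j|^{9/4}.$$
The vector $\mathcal I_P^*\,\mathcal C^*\Psi$ does not depend on $\Lambda$. Hence any two vectors $\Xi_\Lambda$ with cutoffs in that interval are at distance at most $2\eta_j$.

Since $\sum_j\eta_j\le C\eta_0$, the vectors $\Xi_\Lambda$ converge up to phases to a unit vector $\Xi$, and $\operatorname{dist}(\Xi_{\Lambda^{(0)}},\Xi)\le C\eta_0$. A norm limit of centred Gaussian states is centred Gaussian, which proves 1). Part 2) follows from (4.13) with $\Lambda=\Lambda^{(0)}$. ∎

The estimate (4.12) covers both the back reaction regime and the relativistic counterpart of the limit in [13].

**Corollary 4.1.** *1) Let $\kappa>0$ be fixed and $N\to\infty$. Let $f\in C_c^\infty$ be real, and let $O_1,\dots,O_n$ be bounded operators on $\mathcal F$, acting on the first $n$ flavours. Then*
$$\big\langle\Psi(t),e^{i\lambda\varphi(f)}\,O_1\otimes\dots\otimes O_n\,\Psi(t)\big\rangle\longrightarrow e^{i(u(t),f)}\prod_{j=1}^n\langle\Omega_{P(t)},O_j\Omega_{P(t)}\rangle. \tag{4.14}$$
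*Moreover, the law of $\varphi(f)-\lambda^{-1}(u(t),f)$ in $\Psi(t)$ converges to a centred Gaussian law.*

*2) Let $N\lambda\to0$, for instance with $N$ fixed. Let $(u^0,P^0)$ solve (1.3) with $\kappa=0$, and let $\mathcal C^0$ be the corresponding Weyl operator. Then*
$$\operatorname{dist}\big(\Psi(t),\ \mathcal C^0(t)(\Omega_B\otimes\Omega_{P^0(t)}^{\otimes N})\big)\longrightarrow0 .$$

**Proof.** 1) The vector $\Xi$ does not depend on $N$, the partial isometry $\mathcal I_P$ commutes with $\varphi(f)$, and $\|\mathcal I_P\Xi\|\to1$. Hence the law in question converges to that of $\varphi(f)$ in $\Xi$. In the state $\mathcal I_P\Xi$, the probability that one of the first $n$ flavours is not in $\Omega_P$ is at most $\langle\Xi,\min(1,n\,\mathcal N_{\rm ex}/N)\Xi\rangle$, which tends to zero. This gives (4.14).

2) Let $\Xi^0$ be the vacuum of $\mathcal K$. By (4.7), (4.11) and the bound on $c(v)$,
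$$\Big|\frac d{dt}\langle\Xi^0,\Xi_\Lambda\rangle\Big|\le C\sqrt\kappa\,L^{5/2}.$$
For $\Lambda=\lambda^{-300}$ this tends to zero, so we may replace $\Xi_\Lambda$ by $\Xi^0$ in (4.13). By (3.2) and Lemma 3.1, $(u,\dot u,P)$ differs from $(u^0,\dot u^0,P^0)$ by $O(\kappa)$ in $\mathcal X_0$. Changing the Weyl operator and the seas then costs $O(\kappa/\lambda+N\kappa)$, which tends to zero. ∎

## 5. Removal of the space cutoff

For a compact interval $I$, let $\mathfrak A(I)$ be the von Neumann algebra generated by the operators $e^{i\varphi(f)}$, $e^{i\pi(f)}$ and $\psi_j^*(f_1)\psi_j(f_2)$, with test functions supported in $I$. Let $I_t$ be the set of points at distance at most $|t|$ from $I$. The algebras of disjoint intervals commute, and the free evolution maps $\mathfrak A(I)$ into $\mathfrak A(I_t)$.

For one flavour the next statement goes back to [17]. We prove it for our Hamiltonian by the method of Lieb and Robinson [23].

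**Proposition 5.1.** *If $O\in\mathfrak A(I)$, then $e^{itH}Oe^{-itH}$ depends only on the restriction of $g$ to an arbitrary neighbourhood of $I_t$.*

**Proof.** We fix $N$, $\lambda$ and $t>0$, and allow the constants to depend on them. Negative times are treated in the same way. With $y=\chi_\Lambda\Phi$, the interaction in (2.10) is
$$\int\big(\lambda y(x)n(x)+\kappa\delta_\Lambda y(x)^2\big)\,dx,$$
where $n(x)$ is the smeared scalar density and $\|n(x)\|\le C\Lambda$. We truncate $y(x)$ at the values $\pm\Lambda^{3/4}$. The integrand becomes an operator $V(x)\in\mathfrak A([x-1/\Lambda,x+1/\Lambda])$ of norm at most $M=C\Lambda^{7/4}$. Let $\tilde H_\Lambda$ be the resulting Hamiltonian.

Since $\|y\|_\infty\le C\Lambda^{1/2}F_1$, the truncation has no effect unless $CF_1\ge\Lambda^{1/4}$. For fixed $\varphi$ it changes the interaction by at most $C\Lambda^{1/4}F^2$, and therefore by at most $C\Lambda^{-1/4}F_1^4$. By (2.13) and Duhamel's formula,
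$$\|(e^{-it\tilde H_\Lambda}-e^{-itH_\Lambda})(H_\Lambda-i)^{-2}\|\le C\Lambda^{-1/4}L^4 .$$
The operators $(H_\Lambda-i)^{-2}$ converge strongly to $(H-i)^{-2}$, which has dense range. Hence $e^{-it\tilde H_\Lambda}\to e^{-itH}$ strongly.

Let $O(s)=e^{is\tilde H_\Lambda}Oe^{-is\tilde H_\Lambda}$. Let $\gamma(x,s)$ be the supremum of $\|[Z,O(s)]\|$ over $Z\in\mathfrak A([x-1/\Lambda,x+1/\Lambda])$ with $\|Z\|\le M$. For $0\le s_1\le s$, we differentiate
$$\big[e^{-isH_0}Ze^{isH_0},\ e^{-is_1H_0}O(s_1)e^{is_1H_0}\big]$$
with respect to $s_1$. The freely evolved terms $V(x_1)$ with $|x-x_1|>s-s_1+2/\Lambda$ commute with the first entry, so they only generate a unitary conjugation. If $x$ is at distance greater than $s+1/\Lambda$ from $I$, the commutator vanishes at $s_1=0$, and we obtain
$$\gamma(x,s)\le2M\int_0^sds_1\int_{|x-x_1|\le s-s_1+2/\Lambda}\gamma(x_1,s_1)\,dx_1 .$$
Let $\eta>0$, $s\le t$ and $x\notin I_{t+\eta}$. We can iterate this inequality $n=\lfloor\eta\Lambda/4\rfloor$ times. The arithmetic-geometric mean inequality for the time increments gives
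$$\gamma(x,s)\le2M\|O\|\,(4M)^n\Big(\frac tn+\frac2\Lambda\Big)^n\frac{t^n}{n!}\le2M\|O\|\,(C_\eta\Lambda^{-1/4})^n\longrightarrow0 .$$

Now let two space cutoffs agree on $I_{t+2\eta}$. For large $\Lambda$, their densities $V(x)$ differ only on a bounded set outside $I_{t+\eta}$. By Duhamel's formula, the two operators $O(t)$ differ in norm by at most $2\iint\gamma$, where the integral is over that set and over $0\le s\le t$. This tends to zero, and the strong limits coincide. ∎

The dynamics without any cutoff is therefore defined on local observables by $\alpha_t(O)=e^{itH}Oe^{-itH}$, for any $g$ equal to one near $I_t$.

**Proposition 5.2.** *Let $u_0\in H^2$ and $u_1\in H^1$ be real, with $u_0$ of compact support. Let $P_0$ be a sea with $P_0-P_--S_\infty[u_0]\in\mathfrak S^1$, and let $\kappa>0$. Then (1.3) with $g=1$ has a global distributional solution $(u,P)$ with these data, where $\rho_{\rm ren}$ is given by the local limit (3.3). As $N\to\infty$ with $N\lambda^2=\kappa$,*
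$$\big\langle\Psi(0),\alpha_t\big(e^{i\lambda\varphi(f)}\,O_1\otimes\dots\otimes O_n\big)\Psi(0)\big\rangle\longrightarrow e^{i(u(t),f)}\prod_{j=1}^n\langle\Omega_{P(t)},O_j\Omega_{P(t)}\rangle \tag{5.1}$$
*for all $t$, all real $f\in C_c^\infty$ and all local one flavour observables $O_j$. The factors on the right denote expectations in the quasi-free state with density matrix $P(t)$. The fluctuation $\varphi(f)-\lambda^{-1}(u(t),f)$ at time $t$ converges in law to a centred Gaussian variable.*

**Proof.** Let $g_R=1$ on $[-R,R]$. For large $R$ the data are admissible for $g_R$, and $\Psi(0)$ does not depend on $R$. Let $(u_R,P_R)$ be the solution given by Proposition 3.1.

Fix $I$ and $t_0$ with $I_{t_0}\subset(-R,R)$. For observables in $\mathfrak A(I)$ and $|t|\le t_0$, Proposition 5.1 shows that the left sides of (4.14) and (5.1) coincide and do not depend on $R$. By Corollary 4.1, neither do their limits. Hence $u_R$ on $[-t_0,t_0]\times I$ and $1_IP_R(t)1_I$ are independent of $R$.

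We define $u$ by these common values, and $P(t)$ as the weak limit of $P_R(t)$. Both equations in (1.3) are local, the first one by (3.3), so $(u,P)$ solves them with $g=1$. The two convergence statements follow from Corollary 4.1. ∎
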